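\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\begin{document}
\title{On the radiative self-compression of optical solitons in dielectric fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Maxwell equations coupled to the Larmor equation for the polarization
reduce formally to the derivative nonlinear Schr\"odinger equation. For every
exponentially localized soliton of the latter, we prove that the unreduced
system has an exact finite-energy solution, defined for all sufficiently
negative times, which keeps the shape of that soliton. The pulse emits a weak
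backward wave and becomes narrower and taller, its width decreasing as
$(\Gamma|t|)^{1/4}$. The constant $\Gamma$ and the amplitude of the emitted wave
are found in closed form.
\end{abstract}
\maketitle

Solitons entered fiber optics through the work of Hasegawa and Tappert
\cite{hase}, who reduced the Maxwell equations in a Kerr medium to the nonlinear
Schr\"odinger equation $i\psi_\tau+\psi_{yy}+|\psi|^2\psi=0$. When
self-steepening replaces the Kerr term one meets the derivative nonlinear
Schr\"odinger (DNLS) equation $i\psi_\tau+\psi_{yy}+i(|\psi|^2\psi)_y=0$, which
Kaup and Newell \cite{kaup} solved by inverse scattering. Its exponentially
localized solitons are orbitally stable \cite{colin}, and generic solutions
resolve into solitons and dispersive waves \cite{jenkins}. Veerakumar and Daniel
\cite{vd} arrived at the DNLS equation without any Kerr effect, by applying
reductive perturbation theory to the Maxwell equations and a Larmor equation
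for the polarization. Nakata \cite{nakata} had made a reduction of the same kind
for a ferromagnet.

These reductions are formal, and for a pulse of width $1/\ep$ they concern times
of order $\ep^{-2}$. He{\ss} and Schneider \cite{hess} have since proved error
estimates for the DNLS approximation of Klein--Gordon type models on its natural
time scale. For the Korteweg--de Vries approximation of the Boussinesq equation,
Hong and Jang \cite{hong} recently extended the natural scale by a logarithmic
factor. Such estimates do not decide the fate of a soliton that radiates. Branis,
Martin and Birman \cite{branis} found that steady pulses of the full
Maxwell--Bloch equations exist only at selected velocities, and Pelinovsky
\cite{peli} developed a formal theory of the radiative drift of envelope
solitons. A slow compression of oblique DNLS solitons under added dissipation has
been seen numerically \cite{sanchez}.

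In this letter we follow the DNLS soliton in the conservative Maxwell--Larmor
system over an infinite time interval, during which its width changes by an
unbounded factor. The soliton resonates with a backward wave that the reduction
discards. We construct exact solutions in which this emission compresses the
pulse on the time scale $\ep^{-4}$. To our knowledge the compression law has not
been obtained before, even formally. The proof uses an exponentially accurate
slow manifold, in the spirit of Neishtadt and MacKay \cite{slow}, and then solves
for the error from infinite time, as in constructions of multi-solitons
\cite{multi}. The two are joined by an estimate showing that errors grow more
slowly than any exponential of the DNLS time.

We use the one-dimensional model of Ref.~\cite{vd}, in units for which the speed
of light is one, $|\mathbf P|=1$, $\mathbf D=\mathbf E+\mathbf P$ and
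$\mathbf P_t=\mathbf P\wedge\mathbf E$. The longitudinal Maxwell equations say
that $D^x=a$ is constant. With $d=D^y-iD^z$, $p=P^y-iP^z$ and $n=P^x$, the
remaining equations are
\begin{equation}\label{ML}
d_t=b_x,\qquad b_t=(d-p)_x,\qquad p_t=i(ap-nd),\qquad n=\sqrt{1-|p|^2},
\end{equation}
where $b$ is the transverse magnetic field turned through a right angle. Linear
waves $e^{i(\omega t-kx)}$ obey
\begin{equation}\label{disp}
k^2=\omega^2\Big(1+\frac1{a-1-\omega}\Big).
\end{equation}
The background chosen in Ref.~\cite{vd} corresponds to $a=0$. The Maxwell
equations do not force this choice, and it is unstable, since
$k^2=\omega^3/(1+\omega)$ has nonreal roots at small $k$. We take $a>1$, so that
the static field points along the static polarization. Long waves then travel at
speed $v=\sqrt{1-1/a}$.

We first make an exact change of variables. Put
\[
\beta=\frac1{2a^2},\quad \nu=\frac{\beta}{2v},\quad \sigma=\frac va,\quad
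\kappa=2\nu+\sigma,\qquad y=x-vt,\quad s=\frac{t+x/v}2,\quad \tau=\beta s,
\]
\begin{equation}\label{change}
(d,b,p)=\sqrt{2va}\,\big(q+\sigma r,\ v(2z-q-\kappa r),\ q/a\big).
\end{equation}
Then $\partial_x=\partial_y+\nu\partial_\tau$ and
$\partial_t=-v(\partial_y-\nu\partial_\tau)$. The Larmor equation and two linear
combinations of the Maxwell equations give
\begin{equation}\label{side}
q_y=inr-\frac{2i|q|^2q}{1+n}+\nu q_\tau,\qquad
r_y=-(q-z+\kappa r)_\tau,\qquad z_y=-\nu^2r_\tau,
\end{equation}
with $n=\sqrt{1-2\sigma|q|^2}$. Here $z$ is the backward wave. Measuring
$y,\tau,q,r,z$ in the units $\ep^{-1},\ep^{-2},\ep^{1/2},\ep^{3/2},\ep^{1/2}$
only multiplies $\nu,\sigma,\kappa$ by $\ep$. At $\ep=0$ and $z=0$ we get
$r=-iq_y+|q|^2q$ and $q_\tau=-r_y$, which is the DNLS equation.

Its solitons are labelled by $\alpha=(\mu,\theta)$, with $\mu>0$ and
$0<\theta<\pi$. They are $(q,r)=e^{i\mu^2\tau}(Q,R)(y-c\tau;\alpha)$, where
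$c=-2\mu\cos\theta$ and
\begin{equation}\label{sol}
Q=A',\qquad R=cQ-i\mu^2A,\qquad
A(\zeta)=\frac{i\sqrt{2/\mu}\,\sin\theta\;e^{-i\mu\zeta\cos\theta}}
{\cosh(\mu\zeta\sin\theta+i\theta/2)}.
\end{equation}
One has $|Q|^2=\mu^2|A|^2=4\mu\sin^2\theta/[\cosh(2\mu\zeta\sin\theta)+\cos\theta]$.
The soliton thus has a single maximum, unlike the twin-peaked expression printed
in Ref.~\cite{vd}, and we call $1/\mu$ its width. Using
$(\arg A)'=-\mu\cos\theta-|Q|^2/4$, $\int|Q|^4=16\mu(\sin\theta-\theta\cos\theta)$
and the Fourier transform of $\sech$, we find
\begin{equation}\label{ints}
\begin{gathered}
\int|Q|^2=4\theta,\qquad J:=-\im\int\bar AA'=\frac{4\sin\theta}{\mu},\qquad
\int R=\mu^{1/2}F(\theta),\\
F(\theta)=\sqrt2\,\pi\,e^{-(\theta/2)\cot\theta}
\sech\Big(\frac\pi2\cot\theta\Big).
\end{gathered}
\end{equation}
Since $F>0$, the soliton cannot persist as a steady wave. Indeed, let a solution of
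Eq.~\eqref{side} travel and rotate uniformly with nonzero frequency, vanish at
infinity, and have $r$ integrable. The last equation then forces $\int r=0$. Its
relative $L^1$ distance from $R$ is therefore bounded below, however small $\mu$
may be. Our main result describes what happens instead.

{\itshape Let $a>1$ and $0<\theta_0<\pi$, and put
\begin{equation}\label{law}
\Gamma(\theta)=\frac{\beta\nu^2F^2}{\sin\theta}
=\frac{\pi^2e^{-\theta\cot\theta}}
{16a^5(a-1)\sin\theta\,\cosh^2(\frac\pi2\cot\theta)},\qquad
\mu_0(t)=\big[\Gamma(\theta_0)|t|\big]^{-1/4}.
\end{equation}
There are $T>0$, a solution $(d,b,p)\in C((-\infty,-T];H^1(\mathbb R))$ of
Eqs.~\eqref{ML}, a phase $\Theta_0(t)$ and a position $x_0(t)=vt+O(|t|^{3/4})$
such that
\begin{equation}\label{main}
(d,b,p)-\sqrt{2va}\,(1,-v,1/a)\,e^{i\Theta_0}Q(x-x_0;\mu_0,\theta_0)
\end{equation}
is $O(\mu_0^{3/2})$ in $L^\infty$ and $O(\mu_0^{1/2})$ in $L^2$. Behind the
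pulse, for $\mu_0^{-3/2}\le x_0-x\le\mu_0^{-3}$, the field is a backward wave with
\begin{equation}\label{wake}
|d|=\sqrt{2va}\,\nu^2F(\theta_0)\,\mu_0^{5/2}\,[1+O(\mu_0)],\qquad b/d=v+O(\mu_0).
\end{equation}}
For comparison, the soliton term has height of order $\mu_0^{1/2}$ and constant
$L^2$ norm. In the proof, $C$ and $c_0$ denote positive constants that may change
from line to line.

The first part of the proof constructs an approximate solution with an
exponentially small residual. We substitute into Eqs.~\eqref{side}
\begin{equation}\label{ansatz}
(q,r,z)=e^{i\Theta}W(\zeta;\alpha),\qquad \zeta=y-Y,\qquad
\Theta_\tau=\mu^2,\quad Y_\tau=c,\quad \alpha_\tau=f(\alpha).
\end{equation}
Both the profile $W$ and the real vector field $f$ are unknown, and we keep the
letters $q,r,z$ for the components of $W$. The derivative $\partial_\tau$ acts as
$\cT-c\partial_\zeta$, where $\cT=i\mu^2+f\cdot\nabla$ and $\nabla$ is the
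gradient in $\alpha$. We pass to the scaled units, with $\xi=\ep\zeta$ and
$\alpha$ near $\alpha_0=(1,\theta_0)$, and allow no backward wave ahead of the
pulse. Putting $X=(q-z,r)$ and solving for the $\xi$-derivatives gives
\begin{equation}\label{prof}
X'=G_\ep(X,z)+B_\ep\cT X+\ep e_\ep\cT z,\qquad
z=\ep^2\nu^2\Big(cr+\int_\xi^\infty\cT r\Big).
\end{equation}
The function $G_\ep$, the matrix $B_\ep$ and the vector $e_\ep$ are real analytic
in all arguments, including $\ep$ and $\alpha$. Apart from a term linear in $r$,
$G_\ep$ is of degree at least three in $(X,z)$. The equation for $X$ is invariant
under the reversal $(X,z,f)\mapsto(\bar X(-\xi),\bar z(-\xi),-f)$.

At $\ep=0$, with $m=r-cq$, the system reads
\begin{equation}\label{zero}
q'=i(m+cq-|q|^2q),\qquad m'=-\cT q .
\end{equation}
Let $\cA(X_1,f)$ be the linearization of this equation for $X$ at $X_0=(Q,R)$,
$f=0$, restricted by $\im X_1(0)=0$. We show that $\cA$ is invertible. For $f=0$
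the origin is hyperbolic, with exponents $\mu(\pm\sin\theta-i\cos\theta)$. The
linearized equation therefore has exponential dichotomies on both half-lines. It
is Fredholm of index zero, and its range is the annihilator of the bounded adjoint
solutions \cite{palmer}. Its bounded solutions are spanned by $iX_0$ and $X_0'$.
These are purely imaginary at $\xi=0$, so the restriction removes them. The
gradients of the first integrals
\[
2\re(\bar qm)+c|q|^2-\tfrac12|q|^4,\qquad |m|^2-\mu^2|q|^2
\]
are two bounded adjoint solutions. If a bounded source $h$ is added to the right
side of the equation for $m$, they give the solvability conditions
\begin{equation}\label{solv}
f\cdot\nabla(4\theta)=2\re\int\bar Qh,\qquad
\mu^2f\cdot\nabla J=2\re\int\overline{(R-cQ)}\,h .
\end{equation}
The Jacobian of $(4\theta,J)$ is nonzero. Hence $f$ can be chosen uniquely to meet
the two conditions for any source, and $\cA$ is invertible. Fix
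$\eta=\frac12\sin\theta_0$. At $\alpha_0$ the Green function is
$O(e^{-3\eta|\xi-\xi'|/2})$. So $\cA^{-1}$ is uniformly bounded in the norms
$\sup|u|/\varpi$ for all weights with $|\varpi'|\le\eta\varpi$ and
$1\le\varpi(0)\le2$.

We expand all functions in powers of $\alpha-\alpha_0$ and use the Banach algebra
norm $|\sum u_j(\alpha-\alpha_0)^j|_\rho=\sum|u_j|\rho^{|j|}$. For small $\rho$, a
Neumann series extends the bound on $\cA^{-1}$ to the norms
$\|u\|=\sup_\xi|u(\xi)|_\rho/\varpi(\xi)$. By uniqueness, $\cA^{-1}$ takes a
source with $h(-\xi)=-\bar h(\xi)$ to a pair with $X_1(-\xi)=\bar X_1(\xi)$ and
$f=0$. The implicit function theorem in this symmetry class gives a solution
$X_\ep=X_0+O(\ep e^{-\eta|\xi|})$ of the equation for $X$ with $z$ and $f$ set to
zero. We decrease $\rho$ so that this holds at radius $2\rho$.

We now restore $z$ and $f$. With $X=X_\ep+X_1$, Eqs.~\eqref{prof} become
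$\cA(X_1,f)=\cN(X_1,f)$. The right side is the sum of
\[
\text{(i) } B_\ep f\cdot\nabla X_1,\qquad \text{(ii) } \ep e_\ep\cT z,\qquad
\text{(iii) } G_\ep(X,z)-G_\ep(X,0),
\]
and of terms free of $z$ and $\nabla X_1$. The latter are either at least
quadratic in $X_1$, or linear in $(X_1,f)$ with coefficients $O(\ep)$. Since
$f\cdot\nabla$ loses a derivative in $\alpha$, we truncate. Let $\mathsf P$ retain
the powers of degree at most $N=\lfloor\delta\ep^{-2}\rfloor$, fix a large $L$, put
$\ell=L\ep^{-3}$, and consider
\begin{equation}\label{fix}
(X_1,f)=\mathsf P\cA^{-1}\big[1_{\xi\ge-\ell}\,\cN(X_1,f)\big].
\end{equation}
We use the weight
\[
\varpi=e^{-\eta|\xi|}+\ep e^{\gamma|\xi|}\quad(\xi\le0),\qquad
\varpi=(1+\ep)e^{-\eta\xi}\quad(\xi\ge0).
\]
The unknowns are polynomials of degree at most $N$ in the ball
$\|X_1\|+|f|_\rho\le K\ep^2$, defined with $\gamma=K_1\ep^3$. Differences will be
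measured with any $\gamma\in[K_1\ep^3,\ep]$. In the next paragraph $C$ is
independent of $K,K_1,\delta$, while the $O$-terms may depend on them.

On polynomials of degree at most $2N$, each component of $\nabla$ has norm at most
$2N/\rho$. So if $K\delta\le1$, the functions $\cT r$ and $\cT^2r$ depend on
$(X_1,f)$ with Lipschitz constant $C$, and (i) has Lipschitz constant $CK\delta$.
Per unit change of $(X_1,f)$, the functions $z$ and $\cT z$ change by at most
$C\ep^2\varpi$ for $\xi\ge0$, and by at most
\begin{equation}\label{dz}
C\ep^2\int_\xi^\infty\varpi\le C\ep^2+C\ep^3\gamma^{-1}(e^{\gamma|\xi|}-1)
\end{equation}
for $\xi\le0$. Thus $z=O(\ep^2)$ for $\xi\ge-\ell$ throughout the ball, and (ii)
has Lipschitz constant $C(\ep^2+\ep^3/\gamma)$. The derivatives of (iii) in $X$
and $z$ are $O(\ep^2)$ and $O(e^{-2\eta|\xi|}+\ep^4)$, so its Lipschitz constant is
$O(\ep^2)$. Altogether the map in Eq.~\eqref{fix} has Lipschitz constant
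\begin{equation}\label{lip}
C(K\delta+\ep^3/\gamma)+O(\ep).
\end{equation}
Moreover $\|\cN(0,0)\|\le C\ep^2$, because behind the pulse (ii) is at most
$C\ep^3$ and $\varpi\ge\ep$. We take $K$ and $K_1$ large, then $\delta$ small, then
$\ep$ small. The contraction principle now solves Eq.~\eqref{fix}.

The residual in Eqs.~\eqref{prof} is
$-\cA(1-\mathsf P)\cA^{-1}[1_{\xi\ge-\ell}\cN]$. Passing from radius $\rho$ to
$\rho/2$ gains a factor $2^{-N}$ on the range of $1-\mathsf P$, so there the
residual is $O(e^{-c_0/\ep^2}\varpi)$. Differentiating the differential equation
satisfied by $\cA^{-1}[1_{\xi\ge-\ell}\cN]$ shows inductively that the bounds on
$X_1$, $z$ and the residual hold for their $\xi$-derivatives on $\xi>-\ell$.
Cauchy estimates give the same for $\alpha$-derivatives at any smaller radius.

We can now compute $f$. At radius $\rho/2$, term (i) is $O(\ep^4)$, and
\begin{equation}\label{z0}
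z=z_0+O(\ep^3+\ep^5|\xi|),\qquad
z_0=\ep^2\nu^2\Big(cR+i\mu^2\int_\xi^\infty R\Big),\qquad
z_0(-\infty)=i\ep^2\nu^2F\mu^{5/2}.
\end{equation}
In the norm with weight $e^{\eta|\xi|}$ we therefore have
$\cN=\partial_zG_0(X_0,0)z_0+O(\ep^3)$. The function $z_0-\frac12z_0(-\infty)$ is
invariant under the reversal and contributes nothing to $f$. On returning from
$q-z$ to $q$, the constant part $\frac12z_0(-\infty)$ becomes the source
$h=\frac i2\mu^2z_0(-\infty)$ in the equation for $m$. Since $\int Q=0$,
Eqs.~\eqref{ints} and \eqref{solv} yield
\begin{equation}\label{f}
f\cdot\nabla\theta=O(\ep^3),\qquad f\cdot\nabla J=-\ep^2\nu^2F^2\mu^3+O(\ep^3).
\end{equation}

To cover all large widths, let $\ep$ run through a geometric sequence with ratio
close to one. The scaling carries $\cA$, $X_\ep$ and $\cN$ for one scale into those
for the next. Expand two neighbouring solutions about a common centre, with radius
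$\rho/8$ and slightly smaller $\eta$, and truncate both at degree
$\delta'\ep^{-2}$. They lie in a ball of radius $K'\ep^2$, on which
Eq.~\eqref{lip} is less than $1/2$ for $\gamma=c_1\ep$ and small $\delta'$. Both
satisfy Eq.~\eqref{fix}, with $\ell/2$ in place of $\ell$, up to two errors. One is
the truncation error $O(e^{-c_0/\ep^2})$. The other comes from a source
$O(\ep^3)$ supported in $\xi\le-\ell/2$, and has norm $O(e^{-\gamma\ell/2})$. On
$\xi\ge-\ell/4$ the two solutions therefore differ by at most
\[
Ce^{\gamma\ell/4}\big(e^{-c_0/\ep^2}+e^{-\gamma\ell/2}\big)\min(1,e^{-\eta\xi}).
\]
For small $c_1$ this is exponentially small in $\ep^{-2}$. The same follows for
$z$ by integration, and for derivatives by interpolation. A partition of unity in
$\log\mu$ thus joins the solutions and keeps the residual exponentially small.

In the original units we have obtained smooth $W$ and $f$, defined for small
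$\mu$, $\theta$ near $\theta_0$ and $\zeta\ge-L\mu^{-4}/8$. After decreasing
$\eta$ they satisfy
\begin{gather}
|q-Q|+\mu^{-1}|r-R|+|z|\le C\mu^{3/2}e^{-\eta\mu|\zeta|}+C\mu^{5/2}1_{\zeta<0},
\label{Wb}\\
\frac{d\mu}{ds}=\frac14\Gamma(\theta)\mu^5+O(\mu^6),\qquad
\frac{d\theta}{ds}=O(\mu^5),\label{ode}
\end{gather}
and the residual is $O(e^{-c_0/\mu^2})$. The bounds on the profile and the residual
persist under $\mu^{-1}\partial_\zeta$, $\mu\partial_\mu$ and $\partial_\theta$.
Since $d\theta/d\mu$ is bounded, the Arzel\`a--Ascoli theorem gives a trajectory
with $\theta=\theta_0+O(\mu)$ as $\mu\to0$. Along it
\begin{equation}\label{traj}
\mu^{-4}=\Gamma(\theta_0)|s|\,[1+O(|s|^{-1/4})],\qquad Y=O(|s|^{3/4}),\qquad
s\to-\infty .
\end{equation}

For $t\le-T$ we define the approximate solution by Eqs.~\eqref{change} and
\eqref{ansatz}, multiplied by a smooth function of $s/t$ that vanishes for
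$s/t\le1/2$ and equals one for $s/t\ge3/4$. As
$\zeta=2v(s-t)-Y\ge-3v|s|$, it is defined for every $x$ if $L$ was taken large
enough. Where the cutoff varies, $\zeta\ge c_0|t|$ and $W=O(e^{-c_0|t|^{3/4}})$.
The residual in Eqs.~\eqref{ML} consequently obeys
\begin{equation}\label{res}
\|\mathrm{Res}(t)\|_{H^1}\le Ce^{-c_*|t|^{1/2}}
\end{equation}
for some $c_*>0$. Let $x_0(t)$ be the point where $\zeta=0$, and $\Theta_0(t)$ the
phase there. Across the pulse, $\zeta=(x-x_0)[1+O(\mu_0)]$ and
$\Theta-\Theta_0=O(\mu_0^2|x-x_0|)$. The wake is $O(|s|^{-5/8})$ and has $L^2$
norm $O(|t|^{-1/8})$. Equations \eqref{z0}, \eqref{Wb} and \eqref{traj} show that
the approximate solution has the properties \eqref{main} and \eqref{wake}.

The second part of the proof controls the growth of errors. Write
$p=w\sqrt{1-|w|^2/4}$ and $U=(d,b,w)\in\mathbb R^6$. Equations \eqref{ML} take the
form $U_t=\cJ\nabla_U\cH(U)$, with
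\[
\cH=\tfrac12|b|^2+\tfrac12|d|^2-\re(\bar dp)+\tfrac a2|w|^2,\qquad
\cJ(d,b,w)=(b_x,d_x,iw).
\]
Let $U_{\rm ap}$ be the approximate solution and $S=\cH''(U_{\rm ap})$. We shall
prove that \emph{for every $\gamma_0>0$ there are $C$ and $T$ such that all
solutions of $V_t=\cJ SV$ satisfy}
\begin{equation}\label{growth}
\|V(t)\|_{L^2}\le Ce^{\gamma_0(|t'|^{1/2}-|t|^{1/2})}\|V(t')\|_{L^2},\qquad
t'\le t\le-T .
\end{equation}
An ordinary energy estimate gives this only for some $\gamma_0$, which might exceed
$c_*$.

Since $a>1$, the matrix $\cH''(0)$ is positive, and a constant linear change of
variables makes it the identity. Then $\cJ$ has symbol $-i\Lambda(k)$, where
$\Lambda=\Lambda_0+k\Lambda_1$ is Hermitian and $\Lambda_1$ has eigenvalues
$0,\pm1$. The eigenvalues $\lambda(k)$ of $\Lambda$ and their projections $\Pi(k)$
can be labelled analytically in $k$. For $k>0$ the eigenvalues are $\pm\omega_j$,
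where $\omega_1,-\omega_2,\omega_3$ are the roots of Eq.~\eqref{disp}. That
equation and its derivative give
\[
0<\omega_1<vk<\omega_2<k<\omega_3,\qquad 0<\omega_1'<v<\omega_2',\qquad
\omega_3'>0 .
\]
Near $k=0$ there are two forward branches $vk\pm\beta k^2+O(k^3)$, two backward
branches $-vk\pm\beta k^2+O(k^3)$ and two fast branches $\pm a+O(k^2)$. For
$k\ne0$, only $\lambda_*=\operatorname{sgn}(k)\,\omega_3(|k|)$ can have group
velocity $v$. It does so at finitely many points $\pm k_*$, because $\omega_3'$ is
analytic, vanishes at zero and tends to one.

Fix $\tau_1>0$, let $t_0\to-\infty$ along a sequence, and put $\ep=\mu_0(t_0)$.
From here on we write
\[
\xi=\ep[x-x_0(t_0)-v(t-t_0)],\qquad \tau=\beta\ep^2(t-t_0),\qquad
S^{-1}=1+\ep M,\qquad Z=SV .
\]
The function $\cH$ is even, so $\ep M=O(|U_{\rm ap}|^2)$. By Eq.~\eqref{Wb}, $M$ is
bounded in $H^3$ on each strip of bounded $\tau$. After a constant rotation it
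converges uniformly, with its first derivatives, to a matrix $M_\infty$ quadratic
in the DNLS soliton with parameters $\alpha_0$. With inner products in
$L^2(d\xi)$, the energy $\cE=\langle SV,V\rangle$ obeys
\begin{equation}\label{energy}
\frac{d\cE}{d\tau}=\frac v\beta\langle M_\xi Z,Z\rangle+O(\ep)\cE .
\end{equation}
Take any sequence of smooth solutions with $\cE(0)=1$. By Gronwall's inequality $Z$
is bounded in $L^\infty_\tau L^2_\xi$ on bounded time intervals, and we pass to a
weak limit $Z_\infty$.

To identify this limit we project on a branch:
\begin{equation}\label{branch}
i\beta\,\partial_\tau\Pi V=\ep^{-2}(\lambda-vk)\Pi V-\ep^{-1}\lambda\Pi MZ,
\qquad k=-i\ep\partial_\xi .
\end{equation}
Testing against functions of bounded frequency in $\xi$ shows that the backward and
fast components of $Z_\infty$ vanish. On the forward subspace $U=(d,-vd,d/a)$ one
has $\cH=v^2|d|^2+|d|^4/(8a^3)+\cdots$, which gives the DNLS nonlinearity for
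$d=\sqrt{2va}\,\psi$. The two forward equations therefore converge to the DNLS
equation linearized at its soliton, with initial value of norm at most $C$.

Solutions of that linear equation grow at most linearly, by the variational argument
of Refs.~\cite{colin,gss}. We recall it. The DNLS equation conserves
\[
I_0=\int|\psi|^2,\quad I_1=\int\big[\im\bar\psi\psi'+\tfrac12|\psi|^4\big],\quad
I_2=\int\big[|\psi'|^2+\tfrac32|\psi|^2\im\bar\psi\psi'+\tfrac12|\psi|^6\big].
\]
The soliton is a critical point of $I_2-cI_1+\mu^2I_0$. For
$\psi=\varrho e^{i\varphi}$ this functional equals
\[
\int\Big[\varrho'^2+\varrho^2\big(\varphi'+\tfrac34\varrho^2-\tfrac c2\big)^2
+\mu^2\sin^2\theta\,\varrho^2+\tfrac c4\varrho^4-\tfrac1{16}\varrho^6\Big].
\]
Its Hessian is conserved by the linearized flow and is a compact perturbation of a
positive form on $H^1$. The squared bracket vanishes at $Q$, and $|Q|'$ has one
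zero. By Sturm's theorem the Hessian has at most one negative direction, and its
kernel is spanned by $iQ$ and $Q'$. On the span of $\partial_\mu Q$ and
$\partial_\theta Q$ it is $dc\,dI_1-d(\mu^2)\,dI_0$, with $I_0=4\theta$ and
$I_1=-4\mu\sin\theta$. This form has determinant $-64\mu^2\sin^2\theta<0$. The
Hessian is therefore coercive, modulo its kernel, on the invariant complement
$\{I_0'=I_1'=0\}$. The kernel components have bounded time derivatives, and the two
parameter derivatives grow linearly. This gives the bound $C(1+\tau)$ in $H^1$.
The flow commutes with the resolvent of its generator in the soliton frame, which
is an isomorphism from $H^{-1}$ to $H^1$. So the bound holds in $H^{-1}$ and, by
interpolation, in $L^2$:
\begin{equation}\label{lin}
\|Z_\infty(\tau)\|_{L^2}\le C(1+\tau),\qquad C\text{ independent of }\tau_1 .
\end{equation}

The main point is that the waves lost in the weak limit do no work on average:
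\begin{equation}\label{weak}
\int_0^{\tau_1}\langle M_\xi Z,Z\rangle\,d\tau\longrightarrow
\int_0^{\tau_1}\langle\partial_\xi M_\infty Z_\infty,Z_\infty\rangle\,d\tau .
\end{equation}
We first show, by commutator estimates of Kato's type \cite{kato}, that waves with
group velocity different from $v$ leave the pulse. Multiply $Z$ by a time cutoff
equal to one on $[0,\tau_1]$, and $M$ by a wider one. Norms are now those of
$L^2(d\xi\,d\tau)$, constants may depend on $\tau_1$, and $\omega=i\partial_t$.
The equation becomes
\begin{equation}\label{star}
(\omega-\Lambda(k))Z=-\ep\,\omega MZ+O(\ep^2).
\end{equation}
Let $\phi=\tanh\xi$ and $\chi=\sech\xi$. For a multiplier $g$, regarded as a
function of $k$ and $\varsigma=\omega-vk$, Young's inequality in Fourier space gives
\begin{equation}\label{comm}
\|[g,M]\|+\|[g,\phi]\|+\|[g,\chi]\|\le
C\big(\ep\|\partial_kg\|_\infty+\ep^2\|\partial_\varsigma g\|_\infty\big).
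\end{equation}

Let $g_0(k)$ be a smooth bump of width $h\in[\ep,1]$. Suppose that on a comparable
neighbourhood of its support a branch satisfies $|\lambda|\lesssim h$ and
$|\lambda'-v|\asymp\Delta\gtrsim h$, and lies at distance $\gtrsim h^2$ from the
other branches. Then
\begin{equation}\label{cell}
\|\chi\Pi g_0Z\|^2\le C\ep/h .
\end{equation}
To prove this, let $g$ be $g_0$ times a smooth cutoff to
$|\omega-\lambda|\le c_0h^2$, and put $u=\Pi gZ$. Dividing Eq.~\eqref{star} by the
distance to each branch gives $\|\Pi g_0Z-u\|+\|gZ-u\|\le C\ep/h$. Let
$\widetilde\Pi$ be $\Pi$ times a slightly wider cutoff. The commutators
\eqref{comm} for $g$ and $\widetilde\Pi$ are $O(\ep\Delta/h^2)$, and
$|\omega|\lesssim h$ on their supports. Hence
\[
(\omega-\lambda)u=-\ep\mathcal Ku+O(\ep^2\Delta/h),\qquad
\mathcal K=\omega\widetilde\Pi M\widetilde\Pi,
\]
where $\mathcal K-\mathcal K^*=O(\ep)$ and $[\mathcal K,\phi]=O(\ep\Delta/h)$. Pair
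this with $\phi u$ and take the imaginary part. As $\varsigma$ commutes with
$\phi$, we get $\langle i[\lambda-vk,\phi]u,u\rangle=O(\ep^2\Delta/h)$. We may
modify $\lambda$ off the support of $g_0$ so that $|\lambda'-v|\asymp\Delta$ and
$|\lambda''|\lesssim\Delta/h$ everywhere. Then
$i[\lambda-vk,\phi]=\ep\chi(\lambda'-v)\chi+O(\ep^2\Delta/h)$, and
Eq.~\eqref{cell} follows.

Now fix a large number $N_0$ and divide the spectrum into four regions.
\begin{enumerate}
\item On the forward and backward branches with $N_0\ep\le|k|\le c_0$, we sum the
square root of Eq.~\eqref{cell} over dyadic intervals. The contribution to
$\|\chi Z\|$ is $O(N_0^{-1/2})$.

\item For $|k|\lesssim N_0\ep$, Eq.~\eqref{branch} bounds the $\tau$-derivatives of
the forward components. These components, multiplied by $\chi$, are thus precompact
in $L^2$. A backward component $u$ in this region obeys
$(\omega-\lambda)u=O(N_0\ep^2)$, and pairing with $\phi u$ gives
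$\|\chi u\|^2=O(N_0\ep)$. Here we work with $V=Z+O(\ep)$.

\item On a compact interval where a branch is simple and $\lambda'\ne v$,
Eq.~\eqref{cell} applies with $h\asymp1$. The contribution tends to zero.

\item For $|k|\ge N_0$, let $g_j$ be smooth cutoffs to narrow cones around
$\omega=jk$, $j=0,\pm1$. By Eq.~\eqref{star}, the part of $Z$ outside the cones is
$O(N_0^{-1}+\ep)$. So is the part of $u=g_jZ$ orthogonal to the eigenspace
$\Lambda_1=j$. Since $\omega g_j$ is Lipschitz, Eq.~\eqref{comm} shows that $u$
itself satisfies Eq.~\eqref{star}. Pairing with $\phi u$ gives
$\langle(\Lambda_1-v)\chi u,\chi u\rangle=O(\ep)$. As $v\ne j$, we obtain
$\|\chi u\|=O(N_0^{-1}+\ep^{1/2})$.
\end{enumerate}
Let $Z_*$ be the component of $Z$ on the branch $\lambda_*$, smoothly cut off to any
fixed small neighbourhood of the points $\pm k_*$. It tends weakly to zero. Letting
$\ep\to0$ and then $N_0\to\infty$, we have shown that
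\begin{equation}\label{strong}
\|\chi(Z-Z_*-Z_\infty)\|\longrightarrow0 .
\end{equation}

The waves $Z_*$ travel with the pulse and may be trapped by it, so they need a
different argument. Given $\delta>0$, choose a real even
$g\in C_c^\infty(\mathbb R\setminus\{0\})$ with $g^2\le\delta$ and
$(g^2)'=1/\lambda_*$ near each point $\pm k_*$. Define $Z_*$ with a cutoff supported
where this equality holds. Because $\cJ$ is skew-adjoint and commutes with $g(k)$,
\[
\frac d{dt}\langle SgV,gV\rangle=\langle S_tgV,gV\rangle
+2\langle[S,g]V,\cJ gZ\rangle .
\]
The first term on the right is $O(\delta\ep^2)$. Since
$[S,g]=-i\ep^2M_\xi g'+O(\ep^3)$, the second is
$\ep^2\langle M_\xi Z,(g^2)'\Lambda Z\rangle+O(\ep^3)$. Also
$\langle SgV,gV\rangle=O(\delta)$, so integration gives
\[
\int_0^{\tau_1}\langle M_\xi Z,(g^2)'\Lambda Z\rangle\,d\tau=O(\delta)+o(1).
\]
The multiplier $(g^2)'\Lambda$ is the identity on $Z_*$, commutes with $\chi$ up to
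$O(\ep)$, and sends $Z_\infty$ strongly to zero. By Eq.~\eqref{strong} and the
uniform convergence of $M_\xi$ to a decaying matrix, it follows that
$\int_0^{\tau_1}\langle M_\xi Z_*,Z_*\rangle\,d\tau=O(\delta)+o(1)$. For the same
reasons this integral equals, up to $o(1)$, the difference between the two sides of
Eq.~\eqref{weak}. As $\delta$ is arbitrary, Eq.~\eqref{weak} is proved.

Equations \eqref{energy}, \eqref{lin} and \eqref{weak} give
$\limsup\cE(\tau_1)\le C(1+\tau_1)^3$, with $C$ independent of $\tau_1$. The
sequence was arbitrary. Hence $\cE(\tau_1)\le2C(1+\tau_1)^3\cE(0)$ for every
solution, once $|t_0|$ is large enough in terms of $\tau_1$. One such step lowers
$|t|^{1/2}$ by $\tau_1\sqrt{\Gamma(\theta_0)}/(2\beta)+o(1)$. We iterate, using
Gronwall's inequality on the last incomplete step. The resulting exponent is
$O(\tau_1^{-1}\log\tau_1)$, and a large $\tau_1$ gives Eq.~\eqref{growth}.

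It remains to correct the approximate solution. In the variables
$\widetilde U=(d-p,b,w)$ the system is semilinear,
$\widetilde U_t=\mathsf A\widetilde U_x+\Phi(\widetilde U)$, with $\mathsf A$
constant and symmetric and $\Phi$ smooth and odd. The Jacobian of
$U\mapsto\widetilde U$ conjugates the two linearizations, up to multiplication by a
matrix of the size of the residual. The propagator $\mathcal G(t,t')$ of the new
linearization therefore obeys Eq.~\eqref{growth}. Differentiation in $x$ adds a
source with coefficient $\partial_x\Phi'(\widetilde U_{\rm ap})=O(|t|^{-1/2})$.
Duhamel's formula then gives the same bound in $H^1$, with $2\gamma_0$ in place of
$\gamma_0$. We take $2\gamma_0=c_*/4$ and solve for the error $u$ in
\[
u(t)=\int_{-\infty}^t\mathcal G(t,t')\big[\Phi(\widetilde U_{\rm ap}+u)
-\Phi(\widetilde U_{\rm ap})-\Phi'(\widetilde U_{\rm ap})u-\mathrm{Res}\big](t')\,dt' .
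\]
Consider the set $\|u(t)\|_{H^1}\le e^{-c_*|t|^{1/2}/2}$, $t\le-T$. Since $H^1$ is
an algebra, Eq.~\eqref{res} bounds the right side by
$C|t|^{1/2}e^{-c_*|t|^{1/2}}$. In the corresponding weighted norm, the Lipschitz
constant is $O(T^{1/2}e^{-c_*T^{1/2}/2})$. For large $T$ the map is a contraction.
Its fixed point gives an exact solution, and the exponentially small correction
does not affect Eqs.~\eqref{main} and \eqref{wake}. This completes the proof.

Equation \eqref{f} explains why a radiating pulse grows taller. To leading order the
energy of the soliton is $8av^3\theta$, which does not depend on the width. The
quantity $J$, which measures its angular momentum about the fiber axis, is
proportional to the width. The emitted wave has the very low frequency
$\beta\mu^2/2$, so it removes angular momentum while removing almost no energy. The
pulse must then contract at nearly fixed $\theta$.

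Once the width is $1/\ep$, the solution stays close to one DNLS soliton, up to phase
and position, for all times $o(\ep^{-4})$. This range is sharp, since the width is
halved after a time asymptotic to $15/(16\Gamma\ep^4)$. The symmetry
$(d,b,p)\mapsto(\bar d,\bar b,\bar p)(-x,-t)$ gives a second family of solutions,
which absorb a backward wave and spread forever. Their height decays as $t^{-1/8}$.
They thus neither settle to a steady soliton nor decay at the linear dispersive rate.

In summary, every exponentially localized soliton shape of the formal DNLS reduction
is realized for infinite time by an exact solution of the Maxwell--Larmor equations.
The width of this solution follows the fourth-root law \eqref{law}, and its wake is
given by Eq.~\eqref{wake}. We have constructed one solution for each $\theta_0$,
together with its translates and rotations. We have not shown that all nearby
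initial data follow the same law, and the description ends when the width has fallen
to a fixed multiple of the Larmor wavelength. The later evolution of the compressed
pulse lies outside the long-wave regime and remains open.

\end{document}
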